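\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\def\RR{\mathbb{R}}
\def\dK{\partial K}
\def\dL{\partial L}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{remark}{Remark}

\title[A short proof of the (B) conjecture in the plane]
{A short proof of the (B) conjecture for uniform measures in the~plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of Livne Bar-on's theorem that $t \mapsto |e^t K \cap L|$ is
log-concave for centrally-symmetric convex shapes $K,L \subset \RR^2$.
It consists of placing four small copies of $K \cap L$ in the intersection of two annuli,
and uses only the triangle inequality and inclusion--exclusion.
The argument also adapts to shapes with dihedral or rotational symmetry.
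\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A question of Banaszczyk, recorded by Lata{\l}a \cite{latala}, asks whether
\begin{equation}
\mu(s^{1-\lambda} t^\lambda K) \ge \mu(sK)^{1-\lambda} \mu(tK)^\lambda
\qquad (s,t > 0, \ 0 \le \lambda \le 1)
\label{eq:first}
\end{equation}
when $\mu$ is a centered Gaussian measure and $K \subset \RR^d$ is convex and
centrally-symmetric, meaning that $K = -K$.
Cordero-Erausquin, Fradelizi and Maurey gave a positive answer
(see \cite{clr} for the earlier history):

\begin{theorem}[\cite{bconj}]
\label{thm:gauss}
For such $\mu$ and $K$, the function $t \mapsto \mu(e^t K)$ is log-concave.
\end{theorem}

The assertion that (\ref{eq:first}) holds for every even log-concave measure became known
as the (B) conjecture.
Our subject is the case of uniform measures in the plane, settled by Livne Bar-on.
As in his paper, a \emph{shape} is a compact convex subset of $\RR^2$ with interior points.

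\begin{theorem}[\cite{livne}]
\label{thm:main}
If $K$ and $L$ are centrally-symmetric shapes, then the area $|e^t K \cap L|$ is a
log-concave function of $t \in \RR$.
\end{theorem}

The original proof passes to polygons, differentiates twice, reduces to pairs of
parallelograms, and computes two remaining configurations.
Saroglou \cite{sar1} showed that the theorem also follows from the planar
log-Brunn--Minkowski inequality of B\"or\"oczky, Lutwak, Yang and Zhang \cite{blyz},
and in \cite{sar2} he extended it to all even log-concave measures on $\RR^2$.
Shorter proofs of that inequality were found by Putterman \cite{putterman} and by Xi \cite{xi}.
Combining \cite{xi} with \cite{sar1} gives the shortest earlier route to
Theorem~\ref{thm:main} that we know.
It relies on the relative Bonnesen inequality, on Minkowski's inequality for mixed areas,
and on the surface area measure of a Wulff shape.
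A recent preprint of OpenAI \cite{openai} announces the log-Brunn--Minkowski inequality,
and with it the (B) conjecture, in all dimensions.

The proof in this note uses none of these results, and needs no approximation or differentiation.
Unless one shape contains the other, their boundaries have four common points.
Around each of them, a translate of $\eps(K \cap L)$ fits between $(1-\eps)K$ and $(1+\eps)K$,
and also between $(1-\eps)L$ and $(1+\eps)L$.
Comparing areas gives the theorem.
Working near $t = 0$ and looking at the crossings of the boundaries are ideas from \cite{livne}.
Counting the crossings of two convex curves is also familiar from the integral-geometric
proofs of Bonnesen's inequality.
We have not seen the packing step elsewhere.

With six points in place of four, and a classical area estimate of Stewart, we also obtain

\begin{theorem}
\label{thm:dihedral}
If the shapes $K$ and $L$ are invariant under the rotation by $\frac{2\pi}{n}$ about the origin,
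for some integer $n \ge 2$, then $|e^t K \cap L|$ is a log-concave function of $t \in \RR$.
\end{theorem}

This contains \cite[Theorem 3]{livne}, where invariance under the whole dihedral group $D_n$
is assumed.
It can also be deduced from the log-Brunn--Minkowski inequality of Xi and Leng \cite{xileng}
for planar bodies at a dilation position.

\subsection*{Examples and open questions}

The packing is exact for
$$ K = [-1,1] \times [-2,2], \qquad L = [-2,2] \times [-1,1] . $$
Here the two annuli meet in four squares, which are the four translates, and
$|e^t K \cap L| = 4e^t$ is log-linear for $|t| \le \log 2$.

In the plane our proof gives more than log-concavity:
$|e^{t/2} K \cap e^{-t/2} L|$ is \emph{concave} in $t$ as long as neither of the two sets
contains the other.
This stronger statement fails in $\RR^3$.
For $K = [-1,1] \times [-2,2]^2$ and $L = [-2,2] \times [-1,1]^2$, the volume in question is
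$8e^{-t/2}$ near $t = 0$.
We do not know whether some other packing argument gives log-concavity in higher dimensions.

\subsection*{Notation}

We write $|A|$ for the area of a set $A$ and $\one_A$ for its indicator function.
A shape $K$ with the origin in its interior has the gauge
$\|x\|_K = \inf \{ r > 0 : x \in rK \}$, which is subadditive, and is a norm when $K = -K$.
Its radial function $\rho_K(\theta) = 1 / \|(\cos\theta, \sin\theta)\|_K$ is continuous.

\section{Main result}
\label{sec:main}

\begin{theorem*}[\ref{thm:main}]
For centrally-symmetric shapes $K$ and $L$, the function $f(t) = |e^t K \cap L|$ is log-concave.
\end{theorem*}

The origin is interior to both shapes, so $f$ is positive.
It is continuous, since $f(t) \le f(t+h) \le e^{2h} f(t)$ for $h \ge 0$.

\subsection*{Reduction to a local inequality}

It is enough to prove, for every pair $K,L$, that
\begin{equation}
f(h) f(-h) \le f(0)^2 \qquad \text{for all sufficiently small } h > 0 ,
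\label{eq:local}
\end{equation}
where the threshold may depend on the pair.
This is a standard argument, going back to Schwarz.
By (\ref{eq:local}) for the pair $e^t K, L$, the function $\varphi = \log f$ satisfies
$\varphi(t-h) + \varphi(t+h) \le 2\varphi(t)$ for each $t$ and all small $h$.
Adding an affine function to $\varphi$ preserves this property.
So if $\varphi$ is not concave, we may assume that it vanishes at both ends of an interval and
is negative somewhere inside.
At its leftmost minimum point $t$ in that interval we have $\varphi(t-h) > \varphi(t)$ and
$\varphi(t+h) \ge \varphi(t)$ for small $h$, a contradiction.

If $K \subset L$ then $f(\pm h) \le |e^{\pm h} K| = e^{\pm 2h} f(0)$, and if $L \subset K$ then
$f(\pm h) \le |L| = f(0)$.
In both cases (\ref{eq:local}) holds.

\subsection*{Packing four translates}

\begin{lemma}
If neither of $K,L$ contains the other, then for all sufficiently small $h > 0$,
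\begin{equation}
e^{-h} f(h) + e^{h} f(-h) \le 2 f(0) .
\label{eq:key}
\end{equation}
\end{lemma}

\begin{proof}
The continuous function $\rho_K - \rho_L$ has period $\pi$ and takes both signs, so it
vanishes at least twice per period.
Hence there are four distinct points $p_1, \ldots, p_4 \in \dK \cap \dL$.

Let $a = 1 + \eps$ and $b = 1 - \eps$, where $\eps = \tanh\frac{h}{2}$, so that $a/b = e^h$.
Consider the intersection of annuli
$$ R = (aK \setminus bK) \cap (aL \setminus bL) , $$
and let $M$ be the interior of $K \cap L$.
If $x \in p_i + \eps M$, then $\|p_i\|_K = 1$ and $\|x - p_i\|_K < \eps$, so
$b < \|x\|_K < a$ by the triangle inequality.
Likewise $b < \|x\|_L < a$.
Thus $R$ contains the four sets $p_i + \eps M$.
For small $h$ they are pairwise disjoint, and therefore
\begin{equation}
|R| \ge 4 \eps^2 f(0) = (a-b)^2 f(0) .
\label{eq:pack}
\end{equation}
On the other hand, integrating $\one_R = (\one_{aK} - \one_{bK})(\one_{aL} - \one_{bL})$ gives
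\begin{align*}
|R| & = |aK \cap aL| + |bK \cap bL| - |aK \cap bL| - |bK \cap aL| \\
    & = (a^2 + b^2) f(0) - b^2 f(h) - a^2 f(-h) .
\end{align*}
Together these give $b^2 f(h) + a^2 f(-h) \le 2ab f(0)$.
Now divide by $ab$.
\end{proof}

By the inequality of arithmetic and geometric means, the left side of (\ref{eq:key}) is at least
$2\sqrt{f(h) f(-h)}$.
So (\ref{eq:local}) holds in the remaining case too, and Theorem~\ref{thm:main} is proved. \qed

\begin{remark}
Let $g(t) = e^{-t} f(t) = |e^{t/2} K \cap e^{-t/2} L|$, and let $I$ be the open interval of those
$t$ for which neither of $e^t K, L$ contains the other.
For $t \in I$, the lemma applied to $e^t K, L$ says that $g(t-h) + g(t+h) \le 2g(t)$ for small $h$.
The argument used for $\varphi$ then shows that $g$ is concave on $I$, as stated in the introduction.
\end{remark}

\section{Dihedral symmetry}
\label{sec:dihedral}

Only the rotations in the dihedral group are needed.

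\begin{theorem*}[\ref{thm:dihedral}]
For $n \ge 2$ and shapes $K,L$ invariant under the rotation by $\frac{2\pi}{n}$, the function
$f(t) = |e^t K \cap L|$ is log-concave.
\end{theorem*}

We use the following theorem of Stewart \cite{stewart}:
a shape $C$ whose centroid is the origin satisfies $|C \cap (-C)| \ge \frac{2}{3} |C|$.

\begin{proof}[Proof of Theorem~\ref{thm:dihedral}]
The case $n = 2$ is Theorem~\ref{thm:main}, so let $n \ge 3$.
The centroid of an invariant shape is fixed by the rotation, hence it is the origin.
In particular the origin is interior to $K$ and $L$, and $C = K \cap L$ is a shape with
centroid at the origin.
The class of invariant shapes is closed under dilation, and Section~\ref{sec:main} made no
further use of symmetry except in proving (\ref{eq:pack}).
It therefore suffices to prove (\ref{eq:pack}) for small $\eps$ when neither shape contains the other.

Now $\rho_K - \rho_L$ takes both signs and has period $\frac{2\pi}{n}$, so there are
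$2n \ge 6$ distinct points $p_i \in \dK \cap \dL$.
Let $M$ be the interior of $C \cap (-C)$.
For $x \in p_i + \eps M$, both $\|x - p_i\|_K$ and $\|p_i - x\|_K$ are less than $\eps$, so
subadditivity gives $b < \|x\|_K < a$, and similarly for $L$.
Thus for small $\eps$ the set $R$ contains six disjoint translates of $\eps M$, and
\[ |R| \ge 6 \eps^2 |M| \ge 6 \eps^2 \cdot \tfrac{2}{3} |C| = 4 \eps^2 f(0) . \qedhere \]
\end{proof}

\end{document}
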